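\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\title[Geodesics on spaces of curves, complex rotations]
{Existence of geodesics for Sobolev metrics on spaces of curves
using complex rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michor and Mumford showed that the geodesic equation is locally well
posed for two families of metrics on plane curves: the Sobolev metrics
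in arclength, and the metrics inherited from the diffeomorphism group of
the plane. We give an elementary proof for both families. Each equation
is solved only once, in a space where this is easy: $C^{2n}$ for the
first family and a Wiener algebra for the second. One short lemma, on
analytic mappings which commute with rotations of the parameter, then
carries the flow to the Sobolev spaces $H^k$, for all real $k$ in the
original range and with the same interval of existence. The dependence
on time and on the initial data is real analytic.
\end{abstract}

\maketitle

1. Introduction --- one flow for all Sobolev orders
\newline\indent
2. Analytic mappings which commute with rotations
\newline\indent
3. Arclength Sobolev metrics on $\Imm(S^1,\R^2)$
\newline\indent
4. Metrics on $\Emb(S^1,\R^2)$ induced from $\Diff(\R^2)$

\section{Introduction --- one flow for all Sobolev orders}

A Riemannian metric on a space of curves lets one deform a shape by
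choosing an initial velocity and following a geodesic. The metrics of
interest are weak, and the space of smooth curves is only a Fr\'echet
manifold, so the existence of this geodesic needs proof. Michor and
Mumford gave one for two families of metrics in
\cite[Theorems 4.3 and 5.6]{MM}. Our aim is to derive both theorems from
a single lemma about Fourier coefficients.

We keep their notation. A curve is a mapping $c:S^1=\R/2\pi\Z\to\R^2$
with parameter $\theta$. For an immersion we put
$$ds=|c_\theta|\,d\theta,\qquad D_s=|c_\theta|^{-1}\p_\theta,\qquad
v=D_sc.$$
An integer $n\ge1$ and a constant $A>0$ are fixed throughout. The first
metric, on the space $\Imm(S^1,\R^2)$ of smooth immersions, is
$$G^{\mathrm{imm},n}_c(h,h)=\int_{S^1}\big(|h|^2+A|D_s^nh|^2\big)\,ds.$$
The second, $G^{\mathrm{diff},n}$, lives on the space $\Emb(S^1,\R^2)$
of smooth embeddings. It is the quotient of the right invariant metric
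on $\Diff(\R^2)$ defined by $(1-A\Delta)^n$. The two theorems assert
local existence, uniqueness and smooth dependence for geodesics in
$H^k$, where $k\ge2n+1$ for the first metric and $k>2n-\frac12$ for the
second. They also assert that the time of existence is the same for all
$k$, which gives the result for smooth curves.

The proofs in \cite{MM} invert the operator of the metric by an index
argument, show that the geodesic spray is smooth on every $H^k$, and
compare $H^k$ with $H^{k+1}$ by means of commutators of
pseudo-differential operators. For $G^{\mathrm{imm},n}$ this has since
been streamlined. Bruveris, Michor and Mumford \cite[3.7, 3.8]{BMM}
invert the operator by passing to constant speed, using composition
theorems for Sobolev diffeomorphisms. They compare the orders by the
symmetry argument of Ebin and Marsden \cite[Theorem 12.1]{EM}. Bruveris
\cite{B} showed, by an induction on derivatives, that a smooth mapping
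of $H^q$ which commutes with reparametrizations is smooth on $H^{q+l}$
for each integer $l\ge0$. Thus one Sobolev space suffices, and for
$n\ge2$ one may take $H^n$, where the metric is strong. This is the work
closest to ours. For $n\ge2$ the paper \cite{BMM} also treats rougher
data and proves global existence; neither is our subject here. Metrics
of fractional order are treated in \cite{BBK,BHM}, in the latter with
real analytic dependence, and a first order metric on Lipschitz curves
in \cite{BBHM}. For $G^{\mathrm{diff},n}$ there are global results on
the diffeomorphism group when the kernel is regular enough, see
\cite{TY}, but we know no proof of the full statement other than the one
in \cite{MM}.

In section \ref{sec:rot} we prove the lemma. It says that an analytic
mapping which commutes with rotations, and which merely takes summable
Fourier coefficients to bounded ones, is analytic on $H^s(S^1)$ for
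every real $s>\frac12$. We apply it to the flow itself. As a result no
operator has to be estimated or inverted in a Sobolev space, and there
is neither an induction on $k$ nor a continuation argument. The
principle that symmetry yields regularity is that of \cite{EM,B}. The
proof of the lemma combines three known devices: expansion around a
trigonometric polynomial, as in Newman's proof of Wiener's theorem
\cite{N}; exponential decay obtained from imaginary values of a group
parameter, as in Combes and Thomas \cite{CT}; and the majorization of
multilinear mappings by convolutions, as in normal form theory
\cite{FG}. We have not seen the lemma itself elsewhere.

Section \ref{sec:imm} deals with $G^{\mathrm{imm},n}$. All that is left
to do there is to count classical derivatives and to solve a linear
differential equation with constant coefficients.

Section \ref{sec:diff} deals with $G^{\mathrm{diff},n}$. Here a singular
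integral appears, so we use absolutely convergent Fourier series, as
Duchon and Robert \cite{DR} did for vortex sheets. Dirichlet's integral
and the Fredholm alternative then replace the calculus of
pseudo-differential operators with nonsmooth symbols. Splitting off the
logarithm from the kernel is classical for boundary integral equations,
see \cite{K}. For the analytic dependence of layer potentials on the
boundary, in Schauder spaces, see \cite{DLM}.

\section{Analytic mappings which commute with rotations}\label{sec:rot}

\subsection{The setting}\label{setting}
We consider functions and distributions on $\T^\nu=(S^1)^\nu$ with
values in a Euclidean space. Only \ref{potentials} needs $\nu=2$; in all
other applications $\nu=1$. Write $f=\sum_{j\in\Z^\nu}\hat f(j)e_j$ with
$e_j(\theta)=e^{ij\cdot\theta}$. Let $W^m$, $H^m$ and $P^m$ be the
spaces normed by the $\ell^1$, $\ell^2$ and $\ell^\infty$ norm,
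respectively, of the sequence $(1+|j|)^m|\hat f(j)|$. Thus $W=W^0$ is
the Wiener algebra; we also put $P=P^0$. For integers $m\ge0$ and real
$s>\nu/2$ there are bounded inclusions
$$H^{m+s}\subset W^m\subset C^m\subset P^m,$$
and multiplication is bounded on $H^s$, on $W^m$ and on $C^m$.

The \emph{rotations} are $\tau_\omega f=f(\,\cdot+\omega)$. A set is
\emph{invariant} if they preserve it, and a mapping is
\emph{equivariant} if it commutes with them.

A mapping between open sets of real Banach spaces is \emph{analytic} if
it extends locally to a holomorphic mapping of the complexifications.
Equivalently, it is locally the sum of a normally convergent power
series. Such mappings are $C^\infty$. Bounded multilinear mappings,
inversion of operators, and composites of analytic mappings are
analytic. The maximal flow of an analytic vector field has an open
domain and is analytic jointly in time and the initial point. This is
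the Picard--Lindel\"of theorem: in the complexification, for small
complex time, the Picard iterates are holomorphic and converge
uniformly.

\subsection{Regularity from equivariance}\label{key}
\begin{lem*}
Let $U\subset W$ be open and invariant, and let $\Phi:U\to P$ be
analytic and equivariant. Let $E=W$, or $E=H^s$ with $s>\nu/2$. Then
$\Phi$ maps $U\cap E$ analytically into $E$.
\end{lem*}

\begin{proof}
Choose $C$ with $\|f\|_W\le C\|f\|_E$ and
$\|fg\|_E\le C\|f\|_E\|g\|_E$. Fix $x\in U\cap E$. For some $r,M>0$ the
mapping $\Phi$ extends holomorphically, with bound $M$, to the complex
$W$-ball of radius $6r$ around $x$. Let $B$ be the concentric ball of
radius $3r$. By Cauchy's inequalities and $m^m\le3^mm!$, the $m$-linear
mappings
$$\Phi_m(z)=\tfrac1{m!}\,d^m\Phi(z):W\times\dots\times W\to P,
\qquad z\in B,$$
have norm at most $Mr^{-m}$.

Choose a real trigonometric polynomial $y$ with $\|x-y\|_E<r/C$. Then
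$y\in B$, and $\tau_\omega y$ is an entire function of
$\omega\in\mathbb C^\nu$. So there is $\ep>0$ with $\tau_\omega y\in B$
for all complex $|\omega|<2\ep$. Take single modes
$h_1=w_1e_{j_1},\dots,h_m=w_me_{j_m}$ and put $j=j_1+\dots+j_m$. Let
$a(\omega)$ be the $l$-th Fourier coefficient of
$\Phi_m(\tau_\omega y)(h_1,\dots,h_m)$. Differentiating
$\Phi\circ\tau_\omega=\tau_\omega\circ\Phi$ at $y$, $m$ times, gives
$$a(\omega)=e^{i(l-j)\cdot\omega}a(0)$$
for real $|\omega|<2\ep$. Both sides are holomorphic, so this holds for
complex $|\omega|<2\ep$ too. With $\omega=-i\ep(l-j)/|l-j|$, or
$\omega=0$ if $l=j$, we get
$$\boxed{\quad
|a(0)|\le Mr^{-m}\,e^{-\ep|l-j|}\,|w_1|\cdots|w_m|.\quad}$$

Now let $h_1,\dots,h_m\in E$ be arbitrary, and sum over their modes. Put
$h^\sharp=\sum|\hat h(j)|e_j$ and $b=\sum e^{-\ep|j|}e_j\in E$. The
Fourier coefficients of $\Phi_m(y)(h_1,\dots,h_m)$ are bounded in
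modulus by those of the product
$Mr^{-m}\,b\,h_1^\sharp\cdots h_m^\sharp$. Hence
$$\|\Phi_m(y)(h_1,\dots,h_m)\|_E
\le M\|b\|_E\,(C/r)^m\,\|h_1\|_E\cdots\|h_m\|_E.$$
So the Taylor series of $\Phi$ at $y$ converges in $E$ on the $E$-ball
of radius $r/C$ around $y$, normally on smaller balls. Its sum there is
$\Phi$, since this is true in $P$. This ball contains $x$.
\end{proof}

The Fourier multiplier $(1+|j|)^m$ is equivariant and identifies
$W^m,H^{m+s},P^m$ with $W,H^s,P$. So the lemma remains true if each
component of the source and of the target is given its own index $m$.

A special case is the classical theorem of Wiener and L\'evy, which we
need only in section \ref{sec:diff}.

\begin{cor*}
If $f$ is real analytic on an open set $\Omega\subset\R^N$, then
$g\mapsto f\circ g$ is analytic from
$\{g\in W:g(\T^\nu)\subset\Omega\}$ to $W$.
\end{cor*}

\begin{proof}
The function $f$ extends holomorphically to a neighborhood of the
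compact set $g(\T^\nu)$. So the mapping is analytic into $C^0\subset P$,
and it is equivariant.
\end{proof}

\subsection{Equivariant equations of second order}\label{flow}
By a solution of $c_{tt}=\Gamma(c,c_t)$ in a given function space we
mean a $C^2$ path in that space which satisfies the equation.

\begin{prop*}
Let $X$ be $C^d(S^1,\R^2)$ or $W^d(S^1,\R^2)$, let $O\subset X$ be open
and invariant, and let $\Gamma:O\times X\to X$ be analytic and
equivariant. Then for every real $k>d+\frac12$ the equation
$c_{tt}=\Gamma(c,c_t)$ has the following properties.
\begin{enumerate}
\item[(a)] Each initial value $(c_0,u_0)\in(O\cap H^k)\times H^k$
determines a unique maximal solution in $O\cap H^k$.
\item[(b)] The mapping $(t,c_0,u_0)\mapsto(c(t),c_t(t))$ is analytic
from an open subset of $\R\times H^k\times H^k$ to $H^k\times H^k$.
\item[(c)] The interval of existence is that of the maximal solution in
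$O$. In particular it is independent of $k$.
\item[(d)] Smooth initial values have unique solutions in
$O\cap C^\infty$ on this same interval, and these depend smoothly on
$(t,c_0,u_0)$.
\end{enumerate}
\end{prop*}

\begin{proof}
Let $\Fl:\mathcal D\to X\times X$ be the maximal flow of the vector
field $(c,u)\mapsto(u,\Gamma(c,u))$, where
$\mathcal D\subset\R\times O\times X$ is open. It is analytic, and by
uniqueness $\mathcal D$ is invariant and $\Fl$ is equivariant. We regard
time as the mean value of a scalar function $g$ and put
$$\Phi(g,c,u)=\Fl(\hat g(0),c,u).$$
This is an analytic equivariant mapping from an open invariant subset of
$W\times W^d\times W^d$ to $P^d\times P^d$. Apply lemma \ref{key} with
$s=k-d$ and restrict to constant $g$. We see that $\Fl$ maps all of
$\mathcal D\cap(\R\times H^k\times H^k)$ analytically into
$H^k\times H^k$. Conversely, a solution in $H^k$ is a solution in $X$,
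and so it is given by $\Fl$. This proves (a), (b) and (c). Since
$C^\infty$ is the projective limit of the $H^k$, (d) follows.
\end{proof}

\section{Arclength Sobolev metrics on $\Imm(S^1,\R^2)$}\label{sec:imm}

\subsection{The geodesic equation for $G^{\mathrm{imm},n}$}\label{eqimm}
Put $L_c=1+(-1)^nAD_s^{2n}$. The equation to be solved is
\cite[4.2 (6)]{MM}. With the curvature vector written as $D_sv$, it
reads
\begin{equation*}
\boxed{\quad L_c(c_{tt})=Q(c,c_t),\quad}\tag{1}
\end{equation*}
where
\begin{align*}
Q(c,u)={}&-\langle L_cu,D_su\rangle v-\tfrac12|u|^2D_sv
-\langle D_su,v\rangle u\\
&+\frac A2\sum_{j=1}^{2n-1}(-1)^{n+j}
\langle D_s^{2n-j}u,D_s^ju\rangle D_sv\\
&+(-1)^nA\sum_{j=1}^{2n-1}
D_s^j\big(\langle D_su,v\rangle D_s^{2n-j}u\big).
\end{align*}

\subsection{Existence of geodesics}
\begin{thm*}
Let $n\ge1$, and let $k>2n+\frac12$ be real. Every $H^k$-immersion and
every initial velocity in $H^k$ determine a unique maximal solution of
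\ref{eqimm}\,\textup{(1)} among $H^k$-immersions. It is analytic in time
and in the initial data, and its interval of existence is independent of
$k$. Smooth data give a unique solution in $\Imm(S^1,\R^2)$ on the same
interval, with smooth dependence.
\end{thm*}

\begin{proof}
Let $O$ be the set of immersions in $X=C^{2n}$. The mapping
$c\mapsto\langle c_\theta,c_\theta\rangle^{-1/2}$ is analytic from $O$
to the Banach algebra $C^{2n-1}$, by the binomial series. Hence
$D_s:C^m\to C^{m-1}$ depends analytically on $c$ for $1\le m\le2n$, and
so does $L_c:C^{2n}\to C^0$. Also $Q:O\times C^{2n}\to C^0$ is analytic:
we have $v\in C^{2n-1}$, and in the last sum $D_s^j$ acts on a function
of class $C^j$.

The operator $L_c$ is invertible. Indeed, arclength is a change of
variable of class $C^{2n}$ which turns $L_cu=f$ into
$u+(-1)^nAu^{(2n)}=f$. Periodicity of $u$ amounts to $2n$ linear
equations for its $2n$ initial values. If $f=0$ their only solution is
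zero, as one sees by multiplying with $u$ and integrating. So they are
uniquely solvable for each continuous $f$, and $L_c^{-1}$ is bounded by
the open mapping theorem.

Thus $\Gamma(c,u)=L_c^{-1}Q(c,u)$ is analytic. It is clearly
equivariant, and proposition \ref{flow} applies with $d=2n$.
\end{proof}

\section{Metrics on $\Emb(S^1,\R^2)$ induced from $\Diff(\R^2)$}
\label{sec:diff}

\subsection{The geodesic equation for $G^{\mathrm{diff},n}$}
\label{eqdiff}
In this section $d=2n-1$, and $O$ is the set of embeddings in $W^d$. The
tempered fundamental solution of $(1-A\Delta)^n$ on $\R^2$ is a positive
superposition of Gaussians,
\begin{equation*}
F(x)=\frac1{4\pi A\,(n-1)!}\int_0^\infty
\lambda^{n-2}e^{-\lambda}e^{-|x|^2/(4A\lambda)}\,d\lambda.\tag{1}
\end{equation*}
This is a constant multiple of $r^{n-1}K_{n-1}(r)$, where
$r=|x|/\sqrt A$. The series for the Bessel function $K_{n-1}$ gives
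\begin{equation*}
F(x)=\alpha(x)+\beta(x)|x|^{d-1}\log|x|,\qquad\beta(0)\ne0,\tag{2}
\end{equation*}
with $\alpha$ and $\beta$ real analytic on $\R^2$; see
\cite[10.32.10 and 10.31.1]{DLMF}. Note that $d-1$ is even.

In terms of the momentum $p:S^1\to\R^2$ the geodesic equation
\cite[5.5 (1)]{MM} is
\begin{equation*}
\boxed{\quad\begin{aligned}
c_t(\theta)&=\int_{S^1}F(c(\theta)-c(\eta))\,p(\eta)\,d\eta
=:(F_cp)(\theta),\\
p_t(\theta)&=-\pv\int_{S^1}\grad F(c(\theta)-c(\eta))\,
\langle p(\theta),p(\eta)\rangle\,d\eta.
\end{aligned}\quad}\tag{3}
\end{equation*}
The principal value matters only for $n=1$. It is what results from
varying $c$ in the Hamiltonian $\frac12\int\langle F_cp,p\rangle
\,d\theta$, because $\grad F$ is odd.

\subsection{The operators $F_c^\gamma$}\label{potentials}
Consider the divided difference
$$\delta c(\theta,\sigma)=\frac{c(\theta)-c(\theta-2\sigma)}{\sin\sigma},
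\qquad(\theta,\sigma)\in\T^2.$$
The function
$\delta e_j=2ie^{ij(\theta-\sigma)}\sin(j\sigma)/\sin\sigma$ has norm
$2|j|$ in $W(\T^2)$, so $\delta:W^1\to W(\T^2)$ is bounded. Where
$\sin\sigma=0$ we have $\delta c=\pm2c_\theta$. Thus $c$ is an embedding
exactly if $\delta c$ has no zero, and $O$ is open. For $c\in O$ and a
multi-index $\gamma$ put
$$(F_c^\gamma p)(\theta)=\pv\int_{S^1}
(\p^\gamma F)(c(\theta)-c(\eta))\,p(\eta)\,d\eta.$$
These operators act componentwise, so in the next two lemmas $p$ may be
taken scalar.

\begin{lem*}
If $m\ge0$ is an integer and $|\gamma|+m\le d$, then
$c\mapsto F_c^\gamma$ is analytic from $O$ to the space of bounded
operators $W\to W^m$.
\end{lem*}

\begin{proof}
Put $g(x)=\beta(x)|x|^{d-1}$. For real $\lambda\ne0$ and $x\neq 0$,
formula \ref{eqdiff}\,(2) gives
$$F(\lambda x)=\alpha(\lambda x)
+\lambda^{d-1}\beta(\lambda x)|x|^{d-1}\log|x|
+g(\lambda x)\log|\lambda|.$$
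Applying $\lambda^{-|\gamma|}\p_x^\gamma$ we obtain, for $|\gamma|\le d$,
\begin{equation*}
(\p^\gamma F)(\lambda x)=\frac{a(\lambda,x)}\lambda
+b(\lambda,x)\log|\lambda|.\tag{1}
\end{equation*}
Here $a$ and $b$ are real analytic on $\R\times(\R^2\setminus0)$, and so
is $a/\lambda$ if $|\gamma|<d$.

Let first $m=0$. The substitution $\eta=\theta-2\sigma$, which covers
the circle twice, gives
$$(F_c^\gamma p)(\theta)=\pv\int_0^{2\pi}
\Big(\frac{a(\sin\sigma,\delta c)}{\sin\sigma}
+b(\sin\sigma,\delta c)\log|\sin\sigma|\Big)
p(\theta-2\sigma)\,d\sigma.$$
By corollary \ref{key}, the elements $a(\sin\sigma,\delta c)$ and
$b(\sin\sigma,\delta c)$ of the algebra $W(\T^2)$ depend analytically on
$c$. The factor $p(\theta-2\sigma)$ has norm $\|p\|_W$ there. It remains
to see that integration in $\sigma$ against $\log|\sin\sigma|$ and
against $\pv1/\sin\sigma$ is bounded from $W(\T^2)$ to $W(S^1)$. For an
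$\ell^1$ norm it suffices to check this on single modes. The first
function is integrable. For the second, the integrals
$$\int_{|\sin\sigma|>\ep}\frac{e^{il\sigma}}{\sin\sigma}\,d\sigma
=i\int_{|\sin\sigma|>\ep}\frac{\sin l\sigma}{\sin\sigma}\,d\sigma$$
converge as $\ep\to0$. They are bounded uniformly in $l$ and $\ep$,
because Dirichlet's integral $\int_0^T\sigma^{-1}\sin\sigma\,d\sigma$ is
bounded in $T$. By dominated convergence for the Fourier series, this
also shows that the principal value exists for every $\theta$.

Next, for $|\gamma|<d$ and $c=(c^1,c^2)$ we claim that
\begin{equation*}
\p_\theta(F_c^\gamma p)=c^1_\theta\,F_c^{\gamma+(1,0)}p
+c^2_\theta\,F_c^{\gamma+(0,1)}p.\tag{2}
\end{equation*}
Suppose that $c$ and $p$ are smooth. By (1) with $\lambda=\theta-\eta$,
the kernel of $F_c^\gamma$ is, near the diagonal, a smooth function plus
a smooth multiple of $\log|\theta-\eta|$. Elsewhere it is smooth. The
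distributional derivative of $\log|\theta|$ is $\pv1/\theta$, so (2)
holds. By the case $m=0$ both sides of (2) are continuous in
$(c,p)\in O\times W$ as distributions, and the claim follows by density.

Now $c_\theta$ lies in the algebra $W^m$ for $m<d$, and
$1+\p_\theta:W^{m+1}\to W^m$ is an isomorphism. So (2) leads from $m$ to
$m+1$.
\end{proof}

\subsection{From the velocity to the momentum}\label{inverse}
\begin{lem*}
For each $c\in O$ the operator $F_c:W\to W^d$ is an isomorphism.
\end{lem*}

\begin{proof}
Let $p\ne0$ be real. Since $c$ is injective, the measure
$c_*(p\,d\theta)$ on $\R^2$ is not zero. A Gaussian $G$ has a positive
Fourier transform, so
$$\iint G(c(\theta)-c(\eta))\,p(\theta)p(\eta)\,d\theta\,d\eta>0.$$
The kernel of $F_c$ is integrable on $\T^2$, so \ref{eqdiff}\,(1) and
Fubini's theorem give $\int p\,F_cp\,d\theta>0$. Thus $F_c$ is
injective.

Let $\Lambda:W^d\to W$ be the Fourier multiplier $(1+|j|)^d$. We show
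that, for a constant $\kappa\ne0$,
\begin{equation*}
\Lambda F_c-\kappa\beta(0)|c_\theta|^{d-1}
\quad\text{is compact on }W,\tag{1}
\end{equation*}
where functions act by multiplication. This will finish the proof. For
$|c_\theta|^{d-1}$ is invertible in $W$ by corollary \ref{key}, and an
injective compact perturbation of an isomorphism is an isomorphism. The
operator in (1) is norm continuous in $c$ by \ref{potentials}, so we may
assume that $c$ is smooth.

Then $\rho=|c(\theta)-c(\eta)|/|e^{i\theta}-e^{i\eta}|$ is smooth and
positive on $\T^2$, and it equals $|c_\theta|$ on the diagonal. By
\ref{eqdiff}\,(2),
$$F(c(\theta)-c(\eta))=S(\theta,\eta)+B(\theta,\eta)\,\mu(\theta-\eta),
\qquad\mu(\theta)=|1-e^{i\theta}|^{d-1}\log|1-e^{i\theta}|,$$
where $S$ and $B=\beta(c(\theta)-c(\eta))\rho^{d-1}$ are smooth. The
kernel $S$ contributes a compact operator to $\Lambda F_c$. If $M$ is
convolution with $\mu$, the other term contributes
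$$\sum_{j,l}\hat B(j,l)\,\Lambda e_jMe_l.$$
The function $\log|1-e^{i\theta}|$ has Fourier coefficients $-1/(2|q|)$
for $q\ne0$. Each of the $n-1$ factors $|1-e^{i\theta}|^2$ in $\mu$
replaces the coefficients by minus their second differences. Hence
$2\pi|q|^d\hat\mu(q)$ tends to a limit $\kappa\ne0$ as $|q|\to\infty$.
Now
$$(\Lambda e_jM-\kappa e_j)(e_q)
=\big(2\pi(1+|q+j|)^d\hat\mu(q)-\kappa\big)\,e_{q+j}.$$
The factor on the right tends to $0$ as $|q|\to\infty$, and it is
$O((1+|j|)^d)$ uniformly in $q$. So $\Lambda e_jM-\kappa e_j$ is
compact, with norm $O((1+|j|)^d)$. Since $\hat B$ decreases rapidly,
$\Lambda F_c$ differs by a compact operator from
$$\kappa\sum_{j,l}\hat B(j,l)e_{j+l}=\kappa B(\theta,\theta)
=\kappa\beta(0)|c_\theta|^{d-1}.$$
This is (1).
\end{proof}

\subsection{Existence of geodesics}
\begin{thm*}
Let $n\ge1$, and let $k>2n-\frac12$ be real. Every $H^k$-embedding and
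every initial velocity in $H^k$ determine a unique maximal solution of
\ref{eqdiff}\,\textup{(3)} among $H^k$-embeddings, with momentum in
$H^{k-2n+1}$. It is analytic in time and in the initial curve and
velocity, and its interval of existence is independent of $k$. Smooth
data give a unique solution in $\Emb(S^1,\R^2)$ on the same interval,
with smooth dependence.
\end{thm*}

\begin{proof}
With $p=(p_1,p_2)$ the system \ref{eqdiff}\,(3) reads
$$c_t=F_cp,\qquad
p_t=-\sum_{i=1,2}p_i\,\big(F_c^{(1,0)}p_i,\,F_c^{(0,1)}p_i\big).$$
By \ref{potentials} this is an analytic vector field on $O\times W$. By
\ref{potentials} and \ref{inverse}, the mapping $(c,p)\mapsto(c,F_cp)$
is an analytic diffeomorphism $O\times W\to O\times W^d$. Both are
equivariant. So this mapping transforms the system into an equation
$c_{tt}=\Gamma(c,c_t)$ to which proposition \ref{flow} applies, with
$X=W^d$ and $d+\frac12=2n-\frac12$.

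Finally, by lemma \ref{key} the same mapping and its inverse restrict to
analytic mappings between $(O\cap H^k)\times H^{k-d}$ and
$(O\cap H^k)\times H^k$. Hence the two forms of the equation are
equivalent in the Sobolev spaces as well.
\end{proof}

\end{document}
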